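# Free group algebras in Ore division rings of arbitrary characteristic and in their subnormal subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell and Gonçalves proved that, for a field $K$ of characteristic zero, the division ring $D=K(x;\sigma,\delta)$ is locally PI or contains a free algebra. We remove the hypothesis on the characteristic and strengthen the conclusion. If $D$ is not locally PI, then every noncentral subnormal subgroup of $D^*$ contains a free group of rank two whose elements are linearly independent over the centre. The endomorphism $\sigma$ need not be surjective, and $K$ may be replaced by any PI division ring.

## 1. Introduction

Let $E$ be a division ring with an endomorphism $\sigma$ and a $\sigma$-derivation $\delta$. The ring $E[x;\sigma,\delta]$, in which $xa=\sigma(a)x+\delta(a)$, has a left quotient division ring $E(x;\sigma,\delta)$. A ring is *locally PI* if each finitely generated subring satisfies a polynomial identity.

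Let $D$ be a division ring with centre $Z$. Call a subgroup of $D^*$ **linearly free** if it is free of rank two and its elements are linearly independent over $Z$. Such a subgroup spans the group algebra of a free group. In particular, its free generators generate a free $Z$-algebra.

### Previous results

Let $K$ be a field and $\sigma$ an automorphism.

* **Free algebras.** Makar-Limanov [ML] found free algebras in the Weyl division ring. Bell and Rogalski [BR] proved that $K(x;\sigma,\delta)$ is locally PI or contains a free algebra in three cases: for derivations, over uncountable base fields, and when $\sigma$ comes from a regular automorphism of a variety. Bell and Gonçalves [BG1] proved this for every $K$ of characteristic zero. These results leave open general automorphisms over countable fields of positive characteristic.
* **Free group algebras.** When the centre is uncountable, a free algebra yields a free group algebra [GS]. For countable centres there are results for particular families, and a valuation criterion of Sánchez; see [Sa] and its references.
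* **Free groups.** Bell and Gonçalves [BG2] proved, in every characteristic, that $K(x;\sigma,\delta)^*$ contains a nonabelian free group unless it is commutative. Their theorem does not give linear independence.
* **Subnormal subgroups.** Gonçalves and Mandel [GM] conjectured that every noncentral subnormal subgroup $N$ of the multiplicative group of a division ring contains a nonabelian free group. This is known for PI division rings [G], for locally PI division rings [HN], and when $N$ contains a nonabelian solvable subgroup [DD].

A recent preprint [O] announces a counterexample to the Kurosh problem for division rings. Such an example is not locally PI and has no free subalgebra, so the dichotomy should not be expected without structural hypotheses.

### New results

**Theorem A.** *Let $E$ be a division ring of any characteristic, $\sigma$ an endomorphism of $E$, and $\delta$ a $\sigma$-derivation. Assume that either*

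1. *$E$ is finite-dimensional over its centre (for example, $E$ is a field), or*
2. *$E$ is locally PI and $\delta=0$.*

*If $D=E(x;\sigma,\delta)$ is not locally PI, then every noncentral subnormal subgroup of $D^*$ contains a linearly free subgroup.*

For these division rings, therefore, three conditions are equivalent: not being locally PI, containing a free algebra of rank two, and containing a free group algebra of rank two.

Theorem A settles the case left open by [BR, BG1]. To my knowledge, the free group algebra conclusion and the subnormal conclusion are new in this generality even for fields of characteristic zero.

**Corollary B.** *The Gonçalves–Mandel conjecture holds for every $E(x;\sigma,\delta)$ satisfying hypothesis 1 or 2.*

**Corollary C.** *Let $A$ be a finitely generated PI domain over any field $k$. Let $B=A[x_1;\sigma_1,\delta_1]\cdots[x_n;\sigma_n,\delta_n]$, with all maps $k$-linear and all $\sigma_i$ injective. Then the left quotient division ring of $B$ is PI or contains a free group algebra of rank two.*

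**Corollary D.** *Let $D$ be any division ring. If $D^*$ has an elementary amenable subgroup that is not locally abelian-by-finite, then $D$ contains a free group algebra of rank two over its centre.*

Corollary B contains the main theorem of [BG2]. Corollary C removes the uncountability hypothesis from the corresponding result of [BR]. Corollary D was proved in [BG1] for solvable subgroups and uncountable centre.

The main tool is a filtration of $D$ by order of poles, whose associated graded ring is a tensor algebra (§5). It reduces linear independence of words to the unsolvability of certain first-order difference or differential systems (§4). For automorphisms, unsolvability comes from a prime with infinite orbit (§3).

## 2. Quoted results

We use the following results.

**(Q1)** ([MM], [GS]; see [Sa, §1].) A free subgroup of rank two in $D^*$ is linearly free if its elements are linearly independent over the prime field. Thus linear freeness does not depend on the ambient division ring.

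**(Q2)** (A special case of the first theorem in the introduction of [Sa].) Let $\sigma$ be an automorphism of $E$. Suppose $f_1,f_2\in E(x;\sigma)\subseteq E((x;\sigma))$ have positive order in $x$, and their lowest terms freely generate a free algebra over the prime field. Then $1+f_1$ and $1+f_2$ generate a linearly free group.

**(Q3)** (Stuth [St].) A noncentral subnormal subgroup of $D^*$ is not solvable, and it generates $D$ as a division ring.

**(Q4)** (Hrushovski [H]; Varshavsky [V, Theorem 0.1].) Let $X,W$ be irreducible varieties over $\overline{\mathbb F}_q$, with $X$ defined over $\mathbb F_q$. Let $c_1,c_2:W\to X$ be dominant morphisms. For all large $n$ there is $y\in W(\overline{\mathbb F}_q)$ with $c_2(y)=\mathrm{Fr}_q^n(c_1(y))$.

**(Q5)** (Roquette; see [La, Chapter 2, §7].) A normal domain finitely generated over $\mathbb Z$ has finitely generated unit group and finitely generated divisor class group.

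We also use standard PI theory. A PI division ring is finite-dimensional over its centre, and a PI domain has a PI quotient division ring. A division ring that is finite-dimensional on one side over a locally PI division subring embeds in a matrix ring over that subring, so it is locally PI.

The following consequence of (Q3) is well known.

**Lemma 2.1.** *If $H$ is a noncentral normal subgroup of $D^*$ and $N$ is a noncentral subnormal subgroup, then $H\cap N$ is noncentral.*

*Proof.* Write $N=N_r\lhd\cdots\lhd N_0=D^*$ and $H_i=H\cap N_i$. Suppose $H_i$ is noncentral and $H_{i+1}$ is central. Since $[H_i,N_{i+1}]\subseteq H_{i+1}$, for each $h\in H_i$ the map $n\mapsto[h,n]$ is a homomorphism from $N_{i+1}$ to the centre. Hence the derived group of $N_{i+1}$ centralizes $H_i$, and so is central by (Q3). Then $N_{i+1}$ is solvable, contradicting (Q3). ∎

## 3. A prime with infinite orbit

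**Proposition 3.1.** *Let $K$ be a field finitely generated over its prime field. Let $\sigma$ be an automorphism with fixed field $k$, and suppose $[K:k]=\infty$. Then there are a unique factorization domain $C=\sigma(C)$ with fraction field $K$ and a prime element $\pi\in C$ such that the elements $\sigma^j(\pi)$, $j\in\mathbb Z$, are pairwise nonassociate.*

The use of (Q4) to find periodic points follows Amerik [A] and [BG2]. Step 3 adapts the usual argument that many invariant hypersurfaces force an invariant function; compare [Ca].

*Proof.* The field $k$ is finitely generated. Choose a finitely generated ring $A_0$ with fraction field $k$, and an element $t\in K$ transcendental over $k$. Choose a finitely generated ring $A\supseteq A_0[t]$ with fraction field $K$. Normalize $A$ and invert one element. By (Q5) and generic freeness, we may then assume that $A$ is a UFD, flat over $A_0[t]$.

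Call $s\in A\setminus\{0\}$ *admissible* if $\sigma^{\pm1}(A)\subseteq A[1/s]$. Admissible elements exist, and their nonzero multiples are admissible. For admissible $s$ put
$$A'=A[1/s,1/\sigma(s)],\qquad B_s=A[1/\sigma^j(s):j\in\mathbb Z],\qquad C_s=(A_0\setminus\{0\})^{-1}B_s .$$

We have $\sigma(A)\subseteq A[1/s]$ and $A\subseteq\sigma(A)[1/\sigma(s)]$. Hence $A'$ is obtained from each of $A$ and $\sigma(A)$ by inverting one element.

By induction, $A[1/\sigma^j(s):|j|\le n]$ contains $\sigma^j(A)$ for $|j|\le n+1$. So $B_s$ is a $\sigma$-invariant localization of $A$. Therefore $C_s$ is a $\sigma$-invariant UFD containing $k$.

**Step 1: there is a ring homomorphism $B_s\to\mathbb F=\overline{\mathbb F}_p$ for some $p$.**

The inclusion and $\sigma$ are two maps $A\to A'$. They identify $A'$ with $A[1/a_1]$ and $A[1/a_2]$ respectively, for some nonzero $a_1,a_2\in A$.

In positive characteristic take $p=\operatorname{char}K$. In characteristic zero, use generic freeness to choose $p$ such that $A/pA\ne0$ and neither $A/a_iA$ has $p$-torsion. In both cases the $a_i$ are nonzerodivisors on $A/pA$. Our two maps therefore give open immersions with dense image
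$$c_1,c_2:\operatorname{Spec}(A'\otimes_{\mathbb Z}\mathbb F)\longrightarrow X=\operatorname{Spec}(A\otimes_{\mathbb Z}\mathbb F)\neq\emptyset .$$

The map $\phi=c_2c_1^{-1}$ is an isomorphism between dense open subsets of $X$, and it is defined over $\mathbb F_p$. It permutes the generic points of $X$. So some power $\phi^e$, $e\geq1$, maps a reduced irreducible component $X_0$ birationally to itself. Choose $q$ such that $X_0$ is defined over $\mathbb F_q$.

Let $W\subseteq X_0$ be the dense open set on which $\phi$ can be applied $e$ times in succession. By (Q4), there are $y\in W(\mathbb F)$ and $n$ with $\phi^e(y)=\mathrm{Fr}_q^n(y)$. Frobenius preserves the domain of $\phi$, commutes with $\phi$, and permutes $X(\mathbb F)$ with finite orbits. Hence all iterates of $\phi$ are defined at $y$, and $y$ is periodic.

Its orbit gives homomorphisms $y_j:A'\to\mathbb F$, $j\in\mathbb Z$, with $y_{j+1}(a)=y_j(\sigma a)$ for $a\in A$. Let $O_j\subseteq K$ be the localization of $A'$ at $\ker y_j$. Since $A'$ is a localization of both $A$ and $\sigma(A)$, we have $O_j=\sigma(O_{j+1})$. Thus $O_0=\sigma^j(O_j)$ contains $1/\sigma^j(s)$ for every $j$. So $B_s\subseteq O_0$, and $O_0$ maps to $\mathbb F$.

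**Step 2: the primes of $C_s$, up to associates, form infinitely many $\sigma$-orbits.**

We first show that $C_s\ne K$. By Step 1, there is a power $Q>1$ of $p$ such that $f=t^Q-t$ is a nonunit of $B_s$. If $1/f\in C_s$, then $c=fz$ for some $0\ne c\in A_0$ and $z\in B_s$. The monic polynomial $f$ is a nonzerodivisor on $A_0[t]/(c)$, and by flatness also on $B_s/cB_s$. Hence $z\in cB_s$. Cancelling $c$ makes $f$ a unit of $B_s$, a contradiction.

If there were only finitely many orbits, we could choose $0\neq a\in A$ divisible in $C_s$ by a prime from each orbit. Then $C_{sa}=K$. This contradicts the previous paragraph, applied to the admissible element $sa$.

**Step 3: only finitely many of these orbits are finite.**

For a finite orbit, choose primes of $A$ representing its members, and let $f$ be their product. Then $f$ and $\sigma(f)$ are associates in $C_s$. Because $A'$ is a localization of both $A$ and $\sigma(A)$, both elements are products of primes of $A'$ that remain nonunits in $C_s$. Since $C_s$ is a localization of the UFD $A'$, they are already associates in $A'$. So $\sigma(f)/f\in A'^*$.

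Suppose infinitely many finite orbits give elements $f_1,f_2,\ldots$. By (Q5), the units $\sigma(f_i)/f_i$ are multiplicatively dependent. Hence some product $\prod f_i^{n_i}$, with exponents not all zero, lies in $k^*\subseteq C_s^*$. This contradicts unique factorization.

By Steps 2 and 3, $C=C_s$ has a prime with infinite orbit. ∎

## 4. Unsolvable first-order systems

Let $K$ be a field with an automorphism $\sigma$ or a derivation $\delta$. Let $k$ be its field of constants, $K^\sigma$ or $\ker\delta$. We consider three types.

* **(I)** $K$ is a finitely generated field with an automorphism, and $[K:k]=\infty$.
* **(II)** $K$ has characteristic zero, is generated as a field by finitely many elements and their iterated derivatives, and contains $t$ with $\delta t=1$.
* **(III)** $K$ has characteristic $p>0$, is generated as a field by finitely many elements and their iterated derivatives, and $[K:k]=\infty$.

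A *first-order operator* on $M\cong K^n$ is a map $\nabla$ of the following form:
$$\nabla y=P\sigma(y)-y\quad(P\in GL_n(K)),\qquad\text{respectively}\qquad \nabla y=\delta(y)+Py\quad(P\in M_n(K)).$$
It is $k$-linear. We recall that $\dim_k\ker\nabla\le n$: a shortest $K$-linear relation among solutions, scaled to have a coefficient $1$, has all its coefficients in $k$.

**Proposition 4.1.** *Let $K$ be of type (I), (II) or (III). Let $\nabla$ be a first-order operator on $M$, and let $U\subseteq M$ be a finite-dimensional $k$-subspace. For every $s\geq1$ there are $b_1,\dots,b_s\in K^*$ such that, for all $u_0,\dots,u_s\in U$ and all signs $\varepsilon_i=\pm1$,*
$$u_0+\sum_{i=1}^s b_i^{\varepsilon_i}u_i\in\nabla M\quad\Longrightarrow\quad u_1=\dots=u_s=0 .$$

*Proof.* It suffices to treat $s=1$. Indeed, we can then choose each $b_i$ by applying that case to $U+\sum_{j<i}(b_jU+b_j^{-1}U)$, and deduce $u_s=0,u_{s-1}=0,\ldots$ in turn.

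We therefore seek $b\in K^*$ for which
$$\nabla y=u_0+b^{\varepsilon}u_1,\qquad u_0,u_1\in U,\quad u_1\ne0,\quad\varepsilon=\pm1, \tag{1}$$
has no solution $y\in M$. The valuation of a vector will mean the least valuation of its coordinates.

**Type (I).** The argument extends the valuation obstruction for scalar equations in [BR]. Take $\pi$ from Proposition 3.1, and let $\nu$ be the $\pi$-adic valuation. For each $a\in K^*$ we have $\nu(\sigma^ja)=0$ for all but finitely many $j$. In particular, $\nu$ is trivial on $k$.

Put $\Phi=\nabla+1$. Then $\Phi^j=P_j\sigma^j$ for $j\in\mathbb Z$, where $P_j$ is a product of matrices $\sigma^i(P^{\pm1})$ with distinct indices $i$. All but finitely many $\sigma^i(P)$ are invertible matrices over the valuation ring. So there is a constant $c$ with
$$|\nu(\Phi^jy)-\nu(\sigma^jy)|\le c\qquad(j\in\mathbb Z,\ y\ne0).$$

There is then a constant $c'\ge c$ such that every nonzero $u\in U$ satisfies
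$$\nu(\Phi^ju)\ge-c'\quad(j\in\mathbb Z),\qquad \nu(u)\le c',\qquad \nu(\Phi u)\le c'.$$
The lower bound can be checked on a $k$-basis of $U$. The upper bounds hold because $\nu$ takes only finitely many values on a finite-dimensional $k$-space.

Choose an integer $\ell>2c'$ and put $b=(\pi/\sigma^{-1}\pi)^\ell$. Then $\nu(\sigma^jb)$ equals $\ell$ for $j=0$, equals $-\ell$ for $j=1$, and is zero otherwise. Equation (1) gives
$$\Phi^Jy-\Phi^{-J}y=\sum_{j=-J}^{J-1}\Phi^ju_0+\sum_{j=-J}^{J-1}\sigma^j(b)^\varepsilon\,\Phi^ju_1 .$$
For large $J$, the left side has valuation at least $-c$. On the right, exactly one term has valuation less than $-c'$. This is a contradiction.

**Type (II).** Among the finitely many differential generators, choose a maximal subset whose members and iterated derivatives are algebraically independent over $\mathbb Q$. Let $K'$ be the differential field that this subset generates.

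For each remaining generator $a$, some $\delta^ma$ is algebraic over $K'(a,\dots,\delta^{m-1}a)$. Differentiating its minimal equation shows that $K'(a,\dots,\delta^ma)$ is $\delta$-stable. So $K/K'$ is a finitely generated field extension.

The element $t$ is transcendental over $K'$. Otherwise, differentiating its minimal equation $t^m+ct^{m-1}+\dots=0$ would give $\delta c=-m$ with $c\in K'$. This is impossible: if $c\in\mathbb Q$ then $\delta c=0$, and otherwise $\delta c$ involves a higher derivative of one of the independent generators.

Choose a normal finitely generated $K'$-algebra $A$ with fraction field $K$. We may assume it contains $t$, the entries of $P$, and the coordinates of a $k$-basis of $U$. After inverting one element, $A$ is $\delta$-stable.

By Chevalley's theorem, $t-\alpha$ is a nonunit of $A$ for all but finitely many $\alpha\in\mathbb Q$. For each such $\alpha$, choose a height-one prime containing $t-\alpha$, with valuation $\nu_\alpha$. These primes are distinct, and their valuation rings are $\delta$-stable. Since $\delta(t-\alpha)=1$, the element $t-\alpha$ is a uniformizer. The Leibniz rule now gives
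$$\nu_\alpha(\delta a)=\nu_\alpha(a)-1\qquad\text{for } a\in K^*\text{ with }\nu_\alpha(a)\ne0 .$$
Consequently $\nu_\alpha$ is trivial on $k$ and nonnegative on $U$. Moreover, $\nu_\alpha(\nabla y)$ is never $-1$. It is nonnegative if $\nu_\alpha(y)\ge0$, and at most $-2$ otherwise.

Put $U_\alpha=\{u\in U:\nu_\alpha(u)>0\}$. A nonzero vector lies in only finitely many of these subspaces. Since $U$ is finite-dimensional, there are disjoint finite sets $I_{1},I_{-1}$ with $\bigcap_{\alpha\in I_\varepsilon}U_\alpha=0$ for both signs. Set
$$b=\prod_{\alpha\in I_{-1}}(t-\alpha)\Big/\prod_{\alpha\in I_{1}}(t-\alpha).$$
The right side of (1) then has valuation $-1$ at some $\alpha\in I_\varepsilon$, a contradiction.

**Type (III).** Here $K^p\subseteq k$. Among the differential generators, choose a maximal subset $S$ such that the family $(\delta^iz)_{z\in S,\,i\ge0}$ is $p$-independent over $k$. Let $K'$ be the field generated by this family over $k$.

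For each remaining generator $a$, maximality gives $\delta^ma\in K'(a,\dots,\delta^{m-1}a)$ for some $m$, and this field is $\delta$-stable. Thus $[K:K']<\infty$. It follows that $S\ne\emptyset$, and that adding finitely many elements to our family gives a $p$-basis of $K/k$.

Fix $z\in S$ and write $z_i=\delta^iz$. Let $\partial_i$ be the partial derivative with respect to $z_i$ in this $p$-basis. Then $\partial_i^p=0$, and each element of $K$ is killed by all but finitely many $\partial_i$. Evaluating on the $p$-basis shows that $[\partial_i,\delta]=\partial_{i-1}$ for all large $i$.

Choose $m$ so large that, for all $i\ge m-1$, this identity holds and $\partial_i$ kills the entries of $P$ and all coordinates of vectors in $U$. For these $i$,
$$\partial_i\nabla=\nabla\partial_i+\partial_{i-1}. \tag{2}$$
Put
$$\omega=z_{m-1}^{p-1}z_m,\qquad b=1+\omega,\qquad \Theta=\partial_{m-1}^{p-1}\partial_m .$$
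For $0\le j<p$ we have $\Theta(\omega^j)=0$ unless $j=1$, and $\Theta(\omega)=(p-1)!=-1$. Since $b^{-1}=b^{-p}(1+\omega)^{p-1}$, we get $\Theta(b)=-1$ and $\Theta(b^{-1})=b^{-p}$.

Suppose (1) holds, and call its right side $f$. Then $\Theta f=\Theta(b^\varepsilon)u_1\ne0$.

On the other hand, $\partial_if=0$ for $i>m$. Since $\partial_iy=0$ for large $i$, descending induction using (2) gives $\partial_iy=0$ for all $i\ge m$. Hence $\partial_mf=\partial_{m-1}y$, and $\Theta f=\partial_{m-1}^py=0$. This is a contradiction. ∎

## 5. The pole filtration

In this section $E$ is a division ring of finite dimension over its centre $K$. The ring $R$ is either $E[x^{\pm1};\sigma]$, with $\sigma$ an automorphism, or $E[x;\delta]$. We assume that $K$, with the induced automorphism or derivation, is of type (I), (II) or (III). Let $D$ be the quotient division ring of $R$.

The ring $R$ is a left and right principal ideal domain, and $k$ is central in it. For $\theta\ne0$, the modules $R/R\theta$ and $R/\theta R$ are finite-dimensional over $E$. They are simple when $\theta$ is irreducible.

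Define an $R$-subbimodule of $D$ by
$$F=R+\sum_{\rho\ \mathrm{irreducible}}R\rho^{-1}R .$$
Let $F^0=R$, and let $F^n$ be the additive span of the products of $n$ elements of $F$. Every nonzero nonunit of $R$ is a product of irreducibles, so $D=\bigcup_nF^n$.

For $n\ge1$ put $G_n=F^n/F^{n-1}$. For $v\in D\setminus R$, let $d(v)$ be the least $n$ with $v\in F^n$. Let $\bar v\in G_{d(v)}$ be the class of $v$, which is nonzero.

**Lemma 5.1.** *Each $G_n$ is semisimple as a left $R$-module and as a right $R$-module. Multiplication gives isomorphisms $G_m\otimes_RG_n\cong G_{m+n}$ for $m,n\ge1$.*

*Proof.* As a left module, $G_n$ is generated by the classes of the elements $\rho^{-1}f$, with $\rho$ irreducible and $f\in F^{n-1}$. Each class generates a quotient of the simple module $R/R\rho$. This proves left semisimplicity, and the right side is symmetric.

A finitely generated one-sided $R$-submodule of $D$ is isomorphic to a one-sided ideal, and so is free. Hence all one-sided submodules of $D$ are flat. Therefore the maps
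$$F^m\otimes_RF^n\to F^m\otimes_RD\to D\otimes_RD=D$$
are injective, and they identify $F^m\otimes_RF^n$ with $F^{m+n}$. The images of $F^{m-1}\otimes_RF^n$ and $F^m\otimes_RF^{n-1}$ are both $F^{m+n-1}$. Right exactness of the tensor product gives the result. ∎

For a right $R$-module $X$ and a left $R$-module $Y$, make $X\otimes_EY$ a $K$-vector space by $c\cdot(\xi\otimes\eta)=\xi c\otimes\eta$.

**Lemma 5.2.** *Fix nonzero $\theta,\theta'\in R$ and $s\ge1$. Let $U(X,Y)\subseteq X\otimes_EY$ be the $k$-span of the tensors $\xi\otimes\eta$ with $\xi\theta=0$ and $\theta'\eta=0$. There are $b_1,\dots,b_s\in K^*$ such that the following holds for all semisimple $X,Y$, all $u_i\in U(X,Y)$, and all signs $\varepsilon_i$:*

*if $u_0+\sum_{i=1}^sb_i^{\varepsilon_i}\cdot u_i$ maps to zero in $X\otimes_RY$, then $u_1=\dots=u_s=0$.*

*Proof.* Both tensor products and $U(X,Y)$ commute with direct sums, so it suffices to treat simple $X,Y$. Then $U(X,Y)=0$ unless $X$ is a quotient of $R/\theta R$ and $Y$ is a quotient of $R/R\theta'$. This leaves finitely many pairs up to isomorphism.

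For each such pair, $M=X\otimes_EY$ is finite-dimensional over $K$. Define
$$\nabla(\xi\otimes\eta)=\xi x^{-1}\otimes x\eta-\xi\otimes\eta,\qquad\text{respectively}\qquad\nabla(\xi\otimes\eta)=\xi\otimes x\eta-\xi x\otimes\eta .$$
The commutation rule in $R$ shows that $\nabla$ is well defined and is a first-order operator. The relations $\nabla(\xi\otimes\eta)=0$ say exactly that $x$ can be moved across the tensor sign. So $X\otimes_RY=M/\nabla M$.

The space $\{\eta\in Y:\theta'\eta=0\}$ is $\operatorname{Hom}_R(R/R\theta',Y)$. Inside the finite-dimensional $K$-space $\operatorname{Hom}_E(R/R\theta',Y)$, it is the kernel of the first-order operator $f\mapsto xfx^{-1}-f$, respectively $f\mapsto xf-fx$. It is therefore finite-dimensional over $k$. The same holds for $\{\xi\in X:\xi\theta=0\}$, and hence for $U(X,Y)$.

Now apply Proposition 4.1 to the direct sum of these finitely many triples $(M,\nabla,U(X,Y))$. ∎

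Fix a finite set $V\subseteq D\setminus R$. Given $b_1,\dots,b_s\in K^*$, a *word* of length $n\ge0$ is an expression
$$w=v_0\,b_{i_1}^{\varepsilon_1}\,v_1\cdots b_{i_n}^{\varepsilon_n}\,v_n\qquad(v_j\in V,\ \varepsilon_j=\pm1).$$
Its *label* is the sequence $((i_1,\varepsilon_1),\dots,(i_n,\varepsilon_n))$. A family of words is *separated* if any two distinct members satisfy one of these conditions:

* one label is a proper initial segment of the other;
* at the first position where the labels differ, the indices $i$ differ.

**Theorem 5.3.** *Given $V$ and $s$, there are $b_1,\dots,b_s\in K^*$ such that every separated family of words is left $E$-linearly independent in $D/R$.*

*Proof.* For each $v\in V$ and each $m$ with $1\le m<d(v)$, fix a finite decomposition
$$\bar v=\sum_j\xi_j\eta_j,\qquad \xi_j\in G_m,\quad\eta_j\in G_{d(v)-m}. \tag{3}$$
The finitely many elements $\bar v,\xi_j,\eta_j$ are torsion on both sides. By the Ore conditions, there is a nonzero $\theta\in R$ killing all of them on the right, and a nonzero $\theta'\in R$ killing all of them on the left. Choose the $b_i$ by Lemma 5.2.

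The *weight* of a word $w$ is $e=\sum_j d(v_j)$. Its *symbol* is its class in $G_e$, namely
$$[w]=\bar v_0\,b_{i_1}^{\varepsilon_1}\,\bar v_1\cdots b_{i_n}^{\varepsilon_n}\,\bar v_n .$$
A relation among words modulo $R$ gives a relation among the symbols of its words of greatest weight. So it suffices to prove that the symbols of a finite separated family of words of one weight $e$ are left $E$-independent.

We use induction on the greatest length in the family. If this length is zero, the family has one member, and its symbol is nonzero.

For the inductive step, suppose
$$\sum_w\lambda_w[w]=0\qquad(\lambda_w\in E) \tag{4}$$
is a nontrivial relation, and discard the words with $\lambda_w=0$. Some word of positive length remains. Let $m$ be the least value of $d(v_0)$ among the remaining words. Then $1\le m<e$.

By Lemma 5.1, $G_e=G_m\otimes_RG_{e-m}$. We lift each term of (4) to $G_m\otimes_EG_{e-m}$. Write $U=U(G_m,G_{e-m})$.

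* Suppose $d(v_0)>m$. Using (3), lift $\lambda_w[w]$ to $\sum_j\lambda_w\xi_j\otimes\eta_jb_{i_1}^{\varepsilon_1}\bar v_1\cdots\bar v_n$, where the second factor is just $\eta_j$ if $n=0$. This element lies in $U$.
* Suppose $d(v_0)=m$. Then $w=v_0b_i^{\varepsilon}w'$ for a shorter word $w'$. Lift $\lambda_w[w]$ to $b_i^\varepsilon\cdot(\lambda_w\bar v_0\otimes[w'])$. Here $\lambda_w\bar v_0\otimes[w']\in U$.

Because the family is separated, each first index $i$ occurs with only one sign $\varepsilon_i$. The sum of the lifts thus has the form $u_0+\sum_i b_i^{\varepsilon_i}\cdot u_i$, with all $u_i\in U$. It maps to zero in $G_m\otimes_RG_{e-m}$. By Lemma 5.2, for each $i\geq1$,
$$u_i=\sum\lambda_w\bar v_0\otimes[w']=0\quad\text{in }G_m\otimes_EG_{e-m},$$
where the sum runs over the words with $d(v_0)=m$ and first index $i$.

At least one of these sums is nonempty. Its tails $w'$ form a separated family of weight $e-m$ and smaller greatest length. By induction their symbols are left $E$-independent. Hence $\lambda_w\bar v_0=0$ for each word in this sum. This contradicts $\lambda_w\ne0$ and $\bar v_0\ne0$. ∎

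**Corollary 5.4.** *Let $N$ be a subnormal subgroup of $D^*$. Suppose $g\in N$ satisfies $g^j\notin R$ for $1\le|j|\le4$. Then $N$ contains a linearly free subgroup.*

*Proof.* Write $N=N_r\lhd\dots\lhd N_0=D^*$ with $r\ge1$. For $b\in K^*$ define
$$h_0(b)=b,\qquad h_{i+1}(b)=h_i(b)\,g\,h_i(b)^{-1}.$$
By induction $h_i(b)\in N_i$. The element $h(b)=h_r(b)\in N$ is an alternating product of letters $b^{\pm1}$ and $g^{\pm1}$. Both $h(b)$ and its inverse begin with $b$, end with $b^{-1}$, and contain $2^r$ letters $b^{\pm1}$.

Apply Theorem 5.3 with $V=\{g^j:1\le|j|\le4\}$ and $s=4$. Put
$$\gamma_1=g\,h(b_1)\,g\,h(b_2)\,g,\qquad \gamma_2=g^2\,h(b_3)\,g\,h(b_4)\,g^2 .$$
Both elements lie in $N$.

Take a nonempty reduced group word in $\gamma_1,\gamma_2$. Between adjacent letters $\gamma_i^{\varepsilon}$ and $\gamma_j^{\varepsilon'}$, merge the two powers of $g$. The result is $g^{\varepsilon i+\varepsilon'j}$, which lies in $V$ because the group word is reduced. We obtain a word in the sense of Theorem 5.3.

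Its label is a concatenation of blocks of length $2^{r+1}$. The blocks for $\gamma_1,\gamma_1^{-1},\gamma_2,\gamma_2^{-1}$ begin with the indices $1,2,3,4$ respectively. So the nonempty reduced group words form a separated family, and they are left $E$-independent modulo $R$. Since $1\in R$, all reduced group words are left $E$-independent. By (Q1), $\langle\gamma_1,\gamma_2\rangle$ is linearly free. ∎

## 6. Proof of Theorem A

Assume that $D$ is not locally PI, and let $N$ be a noncentral subnormal subgroup of $D^*$.

### Step 1: standard reductions

Suppose $E$ has dimension $n^2$ over its centre $K$. The division subalgebra $\sigma(E)K$ has PI degree at least $n$, so it equals $E$. Hence $\sigma(K)\subseteq K$.

If $\sigma(c)\ne c$ for some $c\in K$, put $e=(\sigma(c)-c)^{-1}\delta(c)$. Expanding $\delta(ca)=\delta(ac)$ gives $\delta(a)=\sigma(a)e-ea$. Replacing $x$ by $x+e$ makes $\delta=0$.

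If $\sigma$ fixes $K$ pointwise, it is conjugation by some $u\in E^*$, by the Skolem–Noether theorem. Replacing $x$ by $u^{-1}x$ makes $\sigma=1$.

Whenever $\delta=0$, we may replace $E$ by the increasing union $\bigcup_{j\ge0}x^{-j}Ex^j$. This division ring is locally PI and is normalized by $x$. The powers of $x$ are left independent over it, since any relation can be conjugated to one over $E$. This replacement does not change $D$.

We are left with two cases:

* **(a)** $E$ is locally PI, $\sigma$ is an automorphism, and $\delta=0$. Put $R=E[x^{\pm1};\sigma]$.
* **(b)** $E$ is PI and $\sigma=1$. Put $R=E[x;\delta]$.

In either case, suppose $E$ is PI with centre $K$, and let $k$ be the constants of $K$. If $[K:k]<\infty$, then $R$ is a free module of finite rank over the commutative ring $k[x^{\pm1}]$ or $k[x]$, so $D$ is PI. Thus
$$E\text{ PI and }D\text{ not PI}\quad\Longrightarrow\quad[K:k]=\infty. \tag{5}$$
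In particular, in case (b) there is $t\in K$ with $\delta t\ne0$. Replacing $x$ by $(\delta t)^{-1}x$, we assume $\delta t=1$.

### Step 2: choosing an element of $N$

In case (a), consider two valuations on $D$: the order in $x$, and minus the degree in $x$. In case (b), consider only minus the degree. Let $I$ be the set of elements that have positive value for each valuation considered. Then $I\cap R=0$, and $H=1+I$ is a normal subgroup of $D^*$.

The element $z=x(1+x^2)^{-1}$ lies in $I$. For any $a\in D$ we have $az^j\in I$ for large $j$. If $H$ were central, $D$ would therefore be commutative. So $H$ is noncentral, and Lemma 2.1 gives $g\in N\cap H$ with $g\ne1$.

Since $g-1$ is nonzero and has positive valuation, $g$ is transcendental over the prime field. For $j\neq0$, the element $g^j-1$ is thus a nonzero element of $I$. Hence
$$g^j\notin R\qquad(j\ne0). \tag{6}$$

### Step 3: descending to finite data

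Choose finitely many elements that generate a non-PI subring of $D$. Write these elements and $g$ as fractions of skew polynomials, and let $S\subseteq E$ be the finite set of their coefficients.

We may replace $E$ by any division subring $E_0\supseteq S$ stable under $\sigma^{\pm1}$, respectively $\delta$. We then replace $D$ by the corresponding quotient division ring $D_0$, and $N$ by $N\cap D_0^*$. The new $D$ is not PI, the new $N$ is subnormal and contains $g$, and (6) still holds. By (Q1), it suffices to find a linearly free subgroup after this replacement.

In case (b), choose a $K$-basis $e_1=1,e_2,\dots,e_m$ of $E$. Let $K_0$ be the differential field generated by $t$, the structure constants of this basis, and the coordinates of all $\delta e_i$ and all elements of $S$. Then $E_0=\sum K_0e_i$ is a $\delta$-stable division ring with centre $K_0$. By (5), $K_0$ is of type (II) or (III). Corollary 5.4 finishes this case.

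In case (a), replace $E$ by the division subring generated by all $\sigma^j(S)$, $j\in\mathbb Z$. Suppose it is finitely generated as a division ring. Then it is PI.

Its centre $K$ is then a finitely generated field. To see this, choose a $K$-basis $e_1=1,\dots,e_m$. Let $K_0$ be generated by the structure constants and the coordinates of finitely many generators of $E$. The division ring $\sum K_0e_i$ must be $E$, so $K_0=K$. By (5), $K$ is of type (I), and Corollary 5.4 applies again.

### Step 4: the remaining case

It remains to treat case (a) when $E$ is generated by the $\sigma^j(S)$ but is not finitely generated as a division ring. We adapt the treatment of this situation in [BR, BG2] to subnormal subgroups.

Let $L_+$ and $L_-$ be the division subrings generated by the $\sigma^j(S)$ with $j\ge0$ and $j\le0$ respectively. If $\sigma(L_+)=L_+$, then $S$ lies in the division ring generated by $\sigma(S),\dots,\sigma^m(S)$ for some $m$. Applying $\sigma^{-1}$ repeatedly shows that all of $L_-$ lies in that division ring. Similarly, if $\sigma^{-1}(L_-)=L_-$, then $L_+$ lies in a finitely generated division subring.

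The two equalities cannot both hold, since $E$ is not finitely generated. If necessary, replace $(x,\sigma)$ by $(x^{-1},\sigma^{-1})$, which interchanges the two valuations of Step 2. We may then assume $\sigma(L_+)\subsetneq L_+$.

Expand $g=1+cx^n+\cdots$ in $E((x;\sigma))$, with $c\ne0$ and $n\ge1$. Since $E=\bigcup_j\sigma^{-j}(L_+)$, we can choose $L=\sigma^{-j}(L_+)$ such that $c\in\sigma(L)\subsetneq L$.

Suppose $h=1+bx^m+\cdots$, with $m\ge1$ and $b\in L\setminus\sigma(L)$. Then
$$hgh^{-1}g^{-1}=1+\bigl(b\,\sigma^m(c)-c\,\sigma^n(b)\bigr)x^{m+n}+\cdots .$$
The displayed coefficient again lies in $L\setminus\sigma(L)$. Start with $h=1+bx$ and repeat this operation along a subnormal series for $N$. We obtain an element
$$h'=1+b'x^{m'}+\cdots\in N,\qquad m'\geq1,\quad b'\in L\setminus\sigma(L).$$

Put $y_1=cx^n$, $y_2=b'x^{m'}$ and $T=L[x;\sigma]$. Elements of $y_1T$ have coefficients in $\sigma(L)$, and elements of $y_2T$ have coefficients in $b'\sigma(L)$. So $y_1T\cap y_2T=0$.

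Jategaonkar's argument now shows that $y_1,y_2$ freely generate a free algebra over the prime field. Write a nontrivial polynomial relation of least degree as $\alpha+y_1f_1+y_2f_2=0$, with $\alpha$ a scalar. Comparing constant terms in $x$ gives $\alpha=0$. Then $f_1$ and $f_2$ both vanish at $(y_1,y_2)$, contradicting minimality.

By (Q2), $g$ and $h'$ generate a linearly free subgroup of $N$. This completes the proof of Theorem A. ∎

## 7. Proofs of the corollaries

**Proof of Corollary B.** If $D$ is not locally PI, apply Theorem A. The locally PI case is [HN], and we recall the argument. Choose $g\in N$ and $a\in D$ that do not commute. They generate a PI division ring $D_0$, and $N\cap D_0^*$ is noncentral and subnormal in $D_0^*$. By Gonçalves's theorem for PI division rings [G], it contains a nonabelian free group. ∎

**Proof of Corollary C.** The maps $\sigma_i,\delta_i$ extend to the successive left quotient division rings. These satisfy $D_i=D_{i-1}(x_i;\sigma_i,\delta_i)$, and $D_0$ is PI.

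If some $D_i$ is not PI, take the least such $i$. This $D_i$ is generated as a division ring by the central field $k$ and finitely many elements. So it is not locally PI either. Apply Theorem A under hypothesis 1. ∎

**Proof of Corollary D.** We extend the argument of [BG1, §4]. Suppose $D^*$ has no linearly free subgroup. Call a subgroup of $D^*$ *tame* if it generates a locally PI division subring.

Let $\mathcal C$ be the class of groups $Q$ with the following property: whenever $H\lhd H_1\le D^*$, with $H$ tame and $H_1/H\cong Q$, the group $H_1$ is tame. This class is closed under extensions and directed unions.

We check that $\mathcal C$ contains all finite groups and $\mathbb Z$. Let $E$ be the division ring generated by $H$. It is normalized by $H_1$.

* If $H_1/H$ is finite, then $EH_1$ is a domain of finite dimension over $E$. It is therefore a locally PI division ring.
* If $H_1/H\cong\mathbb Z$, let $t$ lift a generator. If the powers of $t$ are left dependent over $E$, then $\sum_{j\ge0}Et^j$ is again a division ring of finite dimension over $E$. Otherwise $H_1$ generates a division ring $E(t;\sigma)$, which is locally PI by Theorem A under hypothesis 2.

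It follows that $\mathcal C$ contains all abelian groups. Every elementary amenable group is built from finite and abelian groups by extensions and directed unions [Ch]. So every elementary amenable subgroup $G\le D^*$ is tame.

A finitely generated subgroup of $G$ therefore lies in a PI division ring, which embeds in a matrix algebra over an algebraically closed field. By the Tits alternative, this subgroup is solvable-by-finite. By the Lie–Kolchin–Mal'cev theorem, it has a triangularizable subgroup of finite index. For $a,b$ in the latter subgroup, $ab-ba$ is nilpotent and lies in a division ring, so it is zero. Thus $G$ is locally abelian-by-finite. ∎
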